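\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\w}{\omega}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\les}{\lesssim}
\newcommand{\kk}{\mathsf k}
\newcommand{\kl}{\mathsf l}
\newcommand{\kn}{\mathsf n}
\newcommand{\kr}{\mathsf r}
\newcommand{\mm}{\mathsf m}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\title{Sharp rates in the inviscid limit for a point vortex\\ embedded in a vorticity gradient}
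\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate of the inviscid limit of the Navier-Stokes equations on $\RR^2$ when the initial vorticity is a point vortex plus an arbitrary compactly supported $C^4$ background. The background need not vanish or be flat at the vortex, and the time interval is arbitrary. The center of the viscous vortex follows the vortex-wave system up to $O(\nu t)$, and its profile is the Lamb-Oseen vortex up to $O(\nu t)$. For the background we prove a pointwise estimate, which gives the rate $(\nu t)^{\frac16+\frac1{3p}}$ in $L^p$, $1\le p\le\infty$, and better rates if the data are flatter at the vortex. All three rates are optimal in $\nu$.
\end{abstract}

\section{Introduction}

This paper concerns the speed at which a planar viscous flow approaches its inviscid limit when the vorticity has an atom. We use the vorticity form of the Navier-Stokes equations,
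\begin{equation}\label{NS}
\pt_t\w^\nu+u^\nu\cdot\nabla\w^\nu=\nu\Delta\w^\nu,\qquad u^\nu=K\star\w^\nu,\qquad K(x)=\frac{x^\perp}{|x|^2},
\end{equation}
with $x^\perp=(-x_2,x_1)$. The usual factor $1/2\pi$ has been removed by a change of the unit of time, which leaves $\nu t$ unchanged.

The limit $\nu\to0$ is well understood for smooth data \cite{Mas}, for vortex patches \cite{CW,Sueur}, and for finite sums of point vortices \cite{Gallay}. Here we take
\begin{equation}\label{data}
\w^\nu|_{t=0}=\delta_{z_0}+\w_0^E,
\end{equation}
where $\w_0^E$ is regular and compactly supported. The problem \eqref{NS}--\eqref{data} has a unique global solution \cite{GG}.

\subsection{Vortex-wave system}

The expected limit is the system of Marchioro and Pulvirenti,
\begin{equation}\label{VW}
\pt_t\w^E+\big(v^E+K(\cdot-z(t))\big)\cdot\nabla\w^E=0,\qquad \dot z=v^E(t,z),\qquad v^E=K\star\w^E,
\end{equation}
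with data $(z_0,\w_0^E)$. We use the following facts; for the last one see also \cite[Theorem 1.1]{NN}.

\begin{theorem}[\cite{MP,LM}]\label{known}
For bounded and compactly supported $\w_0^E$, the system \eqref{VW} has a global solution in which $\w^E$ is transported by an area preserving flow whose trajectories avoid $z(t)$. If $\w_0^E$ is constant near $z_0$, then the solution is unique and stays constant near $z(t)$. If moreover $\w^E_0$ is smooth, so is the solution.
\end{theorem}

Nguyen and Nguyen \cite{NN} derived \eqref{VW} from \eqref{NS} on a short time interval, for $\w_0^E\in W^{4,4}$ \emph{vanishing near $z_0$}. Their background converges at the rate $\nu$ in $L^4\cap L^{4/3}$. Trinh Nguyen \cite{N1} recently reached all finite times for smooth data, under the same vanishing hypothesis.

That hypothesis keeps the background away from the shear of the point vortex, which has size $|x-z|^{-2}$. Without it, the background is wound into a spiral with infinitely many turns, and the spiral acts back on the vortex. Bajer, Bassom and Gilbert \cite{BBG} studied this mechanism, and the enhanced diffusion that it causes, in the linear approximation. For the nonlinear inviscid problem, Bjorland \cite{Bj} obtained weak solutions as subsequential limits of Euler flows. Meyer \cite{Meyer} proved uniqueness when $\w_0^E-\w_0^E(z_0)=O(|x-z_0|^\alpha)$ with $\alpha>2$, a condition that excludes the generic case $\nabla\w_0^E(z_0)\ne0$.

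\subsection{Main results}

As in \cite{GG,Gallay,NN}, write $\w^\nu=\w^{E,\nu}+\w^{B,\nu}$, where both parts solve $\pt_t\w+u^\nu\cdot\nabla\w=\nu\Delta\w$, with data $\w_0^E$ and $\delta_{z_0}$ respectively. Put
\[
z^\nu(t)=\int x\,\w^{B,\nu}(t,x)\,dx,\qquad G_{\nu t}(x)=\frac1{4\pi\nu t}e^{-|x|^2/4\nu t}.
\]
Let $k\ge1$ be any real number such that, near $z_0$,
\begin{equation}\label{flat}
\big|\nabla^j\big(\w_0^E-\w_0^E(z_0)\big)(x)\big|\le C|x-z_0|^{k-j},\qquad j=0,1,2.
\end{equation}
This is not a restriction, since $k=1$ is always allowed. For the data of \cite{NN,N1}, every $k$ is allowed.

\begin{theorem}\label{main}
Let $\w_0^E\in C_c^4(\RR^2)$, let $k\geq 1$ satisfy \eqref{flat}, and let $(z,\w^E)$ be any solution as in Theorem \ref{known}. For every $T>0$ there are $C_T,\nu_T>0$ such that, for $0<\nu\le\nu_T$ and $0<t\le T$,
\begin{equation}\label{main1}
|z^\nu(t)-z(t)|+\big\|\w^{B,\nu}(t)-G_{\nu t}(\cdot-z^\nu(t))\big\|_{L^1}\le C_T\,\nu t,
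\end{equation}
and, with $r=|x-z(t)|$,
\begin{equation}\label{main2}
|\w^{E,\nu}-\w^E|(t,x)\le C_T\,\nu t\begin{cases}\big(r+(\nu t)^{1/6}\big)^{k-6},&r\le1,\\ r^{-5/2},&r\ge1.\end{cases}
\end{equation}
Consequently $\|\w^{B,\nu}(t)-G_{\nu t}(\cdot-z(t))\|_{L^1}\le C_T\sqrt{\nu t}$, and for $1\le p\le\infty$,
\begin{equation}\label{main3}
\|\w^{E,\nu}(t)-\w^E(t)\|_{L^p}\le C_{T,p}\begin{cases}(\nu t)^{(k+2/p)/6},&k+2/p<6,\\ \nu t\,|\log\nu t|^{1/p},&k+2/p=6,\\ \nu t,&k+2/p>6.\end{cases}
\end{equation}
If $\nabla\w_0^E(z_0)=0$, it suffices that $\w_0^E\in C^3_c$.
\end{theorem}

Since $W^{4,4}\subset C^3$, the theorem covers the data of \cite{NN} and contains the main theorem of \cite{N1}. The rates are optimal in the following sense.

\begin{theorem}\label{sharp}
In the setting of Theorem \ref{main}, the following hold.
\begin{enumerate}
\item[(i)] Suppose that $\w_0^E(z_0+re^{i\theta})-\w_0^E(z_0)=r^k(\mathsf p(\theta)+o(1))$ as $r\to0$, with $\mathsf p$ continuous and not constant. This holds with $k=1$ whenever $\nabla\w_0^E(z_0)\neq0$. Then for all $t>0$ and $1\le p\le\infty$,
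\[
\liminf_{\nu\to0}\nu^{-(k+2/p)/6}\|\w^{E,\nu}(t)-\w^E(t)\|_{L^p}>0.
\]
\item[(ii)] If the symmetric part of $\nabla v^E(0,z_0)$ is not zero, then
\[
\liminf_{\nu\to0}\sup_{0<t\le T}(\nu t)^{-1}\|\w^{B,\nu}(t)-G_{\nu t}(\cdot-z^\nu(t))\|_{L^1}>0.
\]
\item[(iii)] There is $\w_0^E\in C_c^\infty$, vanishing near $z_0$, such that for all small $t>0$,
\[
\liminf_{\nu\to0}\nu^{-1}|z^\nu(t)-z(t)|>0,\qquad \liminf_{\nu\to0}\nu^{-1/2}\|\w^{B,\nu}(t)-G_{\nu t}(\cdot-z(t))\|_{L^1}>0.
\]
\end{enumerate}
\end{theorem}

The last rate in \eqref{main3} is attained by radial data, for which $\w^{E,\nu}$ solves the heat equation. We do not prove that the logarithm in the borderline case is needed. Part (iii) shows that the center $z^\nu$ in \eqref{main1} cannot be replaced by $z$. The main theorem of \cite{NN} is stated with the center $z$ and the rate $\nu t$, but the factor $(4\pi\nu t)^{-1}$ is dropped there when two Gaussians are compared. The form \eqref{main1} agrees with \cite{N1}.

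Let us describe the difficulties. At distance $r$ from the vortex the spiral has wavelength $r^3$, which equals the diffusion length when $r\sim\nu^{1/6}$. This explains the exponent in \eqref{main2}. It also means that $|\nabla\w^E|\sim r^{-2}$ for $k=1$, so that a direct stability estimate has the growth rate $1/r$. We remove this loss by a normal form for the Biot-Savart law, based on the fact that two particles at different radii rotate at very different speeds. The anisotropic scaling, and the idea of correcting the radial variable, appear in \cite{Meyer}, where it is also suggested that further oscillations should give access to $k=1$.

Next, estimating the momentum of the error \eqref{main2} by absolute values gives only $\nu^{2/3}$ when $k=1$. To locate the vortex up to $O(\nu)$, we propagate regularity along the rotation and scaling fields, in the manner of \cite{Kl}, and deduce that the error is mixed. For a related use of vector fields, see \cite{CZ}.

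Finally, the background now enters the vortex core, where it oscillates at the frequency of the core itself. We control this resonance by a resolvent estimate in the style of \cite{CZG}. The rest of the core analysis uses the relative entropy of \cite{GW} and a deformed Gaussian as in \cite{Gallay,DG}. The adjoint equation and the Fisher information are used in a similar way in \cite{N2} for pure point vortices.

\subsection{Notations}

We write $A\les B$ if $|A|\le CB$, with $C$ depending only on $\w_0^E$, $k$ and $T$. The viscosity is always small. We work in the frame of the vortex: $w(t,y)$ and $\rho(t,y)$ are the values of $\w^{E,\nu}$ and $\w^{B,\nu}$ at $z^\nu(t)+y$. Inviscid solutions are written in the frame of their own vortex. Set
\[
w_0=w(0),\quad c_0=w_0(0),\quad y=re^{i\theta},\quad s=\log r,\quad D=(\pt_s,\pt_\theta),\quad L=\log(2+1/r).
\]
Thus $\Delta=r^{-2}D\cdot D$ and $K\cdot\nabla=r^{-2}\pt_\theta$. Primes refer to a second point $y'$. Let $b[f]=K\star f-(K\star f)(0)$, and define $\beta[f]=(\beta^s,\beta^\theta)$ by $b[f]\cdot\nabla=\beta[f]\cdot D$. Then $D\cdot\beta=-2\beta^s$ and
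\begin{equation}\label{bf}
|b[f](y)|\le\int\frac{r\,|f(y')|}{r'|y-y'|}\,dy'\les rL\,\|f\|_{L^1\cap L^\infty}.
\end{equation}
We fix a smooth even cutoff $\chi$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-1,1)$. We also fix a large radius $R$ and put $\chi_0=\chi(r/2R)$. Note that $b[\chi_0]=\pi y^\perp$ on $B_R$.

\section{Approximate vortex-wave solutions}\label{sec2}

Consider first an inviscid solution $w$ whose data are supported in a fixed ball and satisfy $|w-c_0|\les r$. Its support stays in $B_{R/8}$ if $R$ is large. By \eqref{bf}, $|\dot r|\les rL$ along trajectories, so $|w-c_0|\les r^a$ for some $a>0$. Using \eqref{bf} again, with $f=w-c_0\chi_0$, we get $|b[w]|\les r$. Hence
\begin{equation}\label{basic}
|b[w]|+|w-c_0|\les r,\quad\text{and $r$ changes by a bounded factor along each trajectory.}
\end{equation}

Now fix $t_1\in(0,T]$ and set
\[
\delta=(\nu t_1)^{1/4},\qquad M=k+10 .
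\]
All constants will be independent of $t_1$. Let $\bar w_0$ be the mollification of $c_0+(1-\chi(r/\delta))(w_0-c_0)$ at the scale $\delta^M$. Since the linear part of $w_0$ is odd,
\begin{equation}\label{init}
|w_0-\bar w_0|\les\delta^k1_{r\le\delta}+\delta^M1_{r\le R},\qquad \int(w_0-\bar w_0)\les\delta^4 .
\end{equation}
Let $(\bar z,\bar w)$ be the smooth solution of \eqref{VW} with these data, and put
\[
\bar\beta=\beta[\bar w],\qquad q=\bar w-c_0\chi_0,\qquad D_t=\pt_t+r^{-2}\pt_\theta+\bar\beta\cdot D,\qquad \bar P=D_t-\nu\Delta .
\]
This section proves the following proposition.

\begin{proposition}\label{approx}
There are $c>0$ and a smooth function $g$ on $[0,t_1]\times\RR^2$, with $g(0)=\bar w_0$, such that $g=\bar w=c_0$ for $r\le c\delta$ and $g=\bar w=0$ for $r\ge R/2$. For $r\le R$ and $F\in\{\bar w,g\}$,
\begin{gather}
|F-c_0|+|\pt_\theta F|+r^2|DF|+r^4|D^2F|\les r^k,\qquad|\bar\beta|+|D\bar\beta|\les1,\qquad \bar Pg\les\nu\delta^M,\label{g1}\\
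|\beta^s[g-\bar w]|+r^2|\beta^\theta[g-\bar w]|\les\nu L/r,\qquad \int K\,(g-\bar w)\,dy\les\nu.\label{g2}
\end{gather}
\end{proposition}

\subsection{A normal form for the Biot-Savart law}

In complex notation $K(y)=i/\bar y$. With $\zeta=y/y'=e^{\sigma+i\phi}$, this gives
\[
(\beta^\theta+i\beta^s)[f]=r^{-2}\int\kk(\zeta)f(y')\,dy',\qquad \kk(\zeta)=\frac{\zeta^2}{\zeta-1}.
\]
We identify pairs of components with complex numbers in this way. The mean of $\kk$ in $\phi$ is $1_{\sigma>0}$. Put $\vartheta=(1-\chi(\sigma))1_{\sigma>0}$. Then $(1-\chi(\sigma))\kk=\vartheta+\pt_\phi\kl_\infty$, where $\kl_\infty$ and all its derivatives in $(\sigma,\phi)$ are $O(\min(|\zeta|^2,|\zeta|))$. We call this the far part of the kernel.

Split $\chi(\sigma)\kk=\sum_{j\ge0}\kk_j$ by a dyadic partition of unity that is even in $\phi$. Thus $\kk_j$ is supported where $|\zeta-1|\sim2^{-j}$, and $D^a\kk_j\les2^{j(a+1)}$. Since $\Im\kk_j$ is odd in $\phi$, we have $\Im\kk_j=\pt_\phi\kl_j$, where $\kl_j$ is supported in $\{|\sigma|\le1,\ |\zeta-1|\les2^{-j}\}$ and $D^a\kl_j\les2^{ja}$.

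For an integer $\lambda\ge0$, let $\kappa_j=r2^{-j}\max(1,2^{(j-\lambda)/2})$ and define
\[
\kn=\frac{\kl_\infty+i\sum_j(1-\chi(\sigma/\kappa_j))\kl_j}{1-|\zeta|^2},\qquad (N^\theta+iN^s)[f]=\int\kn(y,y') f(y')\,dy' .
\]
We take $\lambda=0$, except in the proof of Lemma \ref{first}. Since $r^{-2}-r'^{-2}=r^{-2}(1-|\zeta|^2)$,
\begin{equation}\label{homol}
(K\cdot\nabla+K'\cdot\nabla')\kn=r^{-2}(\kk-\kk^0)-i\kr,
\end{equation}
where $\kk^0=\vartheta+\chi(\sigma)\Re\kk$ and $\kr=r^{-2}\sum_j\chi(\sigma/\kappa_j)\Im\kk_j$. The kernel $\kk^0$ is real, so it affects only the $\theta$ component. If $P=\pt_t+U\cdot\nabla-\nu\Delta$ with $\dv U=0$, integration by parts gives
\begin{equation}\label{NF}
\begin{aligned}
PN[f]-\beta[f]={}&N[Pf]-\int(r^{-2}\kk^0+i\kr)f\,dy'\\
&+\int f\,\big((U-K)\cdot\nabla+(U'-K')\cdot\nabla'-\nu\Delta+\nu\Delta'\big)\kn\,dy'.
\end{aligned}
\end{equation}
There is no boundary term at $y'=0$, because $\kn$ is Lipschitz there and $\Delta'\kn$ is integrable. To estimate these terms, set
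\[
\cM f(r)=\sup_{|\sigma|\le1}|f(y')|,\qquad \cS f(r)=\int\min\Big(\frac{r'}{r^3},\frac1{r'^2}\Big)|f|\,dy',\qquad \cR f=r\cM f+r^2\cS f .
\]

\begin{lemma}\label{kernel}
For $r\le2R$ we have $\int|\kn f|\,dy'\les r^2(L\cM f+\cS f)$ and
\[
\int\big(|\kn|+|D\kn|+|D'\kn|+|\kr|+r^2|D^2\kn|+r^2|D'^2\kn|\big)|f|\,dy'\les\cR f .
\]
The same bounds hold after any power of $\pt_s+\pt_{s'}$ is applied to the kernels.
\end{lemma}

\begin{proof}
The far part of $\kn$ and its derivatives are $O(\min(|\zeta|^2,|\zeta|^{-1}))$, which gives $r^2\cS f$. The $j$th piece $\kn_j$ is supported in $\kappa_j/2\le|\sigma|\les2^{-j}$, $|\phi|\les2^{-j}$, where $\kappa_j=r2^{-j/2}$. So only $O(L)$ pieces are nonzero. The derivatives of $\kn_j$ of order $a$ are $O(|\sigma|^{-1-a})$, and $dy'\sim r^2d\sigma\,d\phi$. Their $L^1(dy')$ norms are therefore $O(r^22^{-j}L)$, $O(r2^{-j/2})$ and $O(1)$ for $a=0,1,2$. Similarly $\int|\kr|\,dy'\les\sum\kappa_j\les r$. Finally, $\pt_s+\pt_{s'}$ annihilates $\sigma$ and acts only on the cutoffs $\chi(\sigma/\kappa_j)$, at no cost.
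\end{proof}

\subsection{Regularity of the inviscid solution}

We begin with a logarithmic estimate of the type in \cite{BKM}.

\begin{lemma}\label{first}
For $r\le 2R$ we have $|\pt_\theta\bar w|+r^2|\pt_s\bar w|\les r$ and $|D\bar\beta|\les1$.
\end{lemma}

\begin{proof}
Let $p_1=\pt_\theta\bar w$, $p_2=r^2\pt_s\bar w$ and $A(t)=2+\sup r^{-1}(|p_1|+|p_2|)$. Suppose that $A\le2^\lambda$ on an interval starting at $t_0$. We put the derivative either on $\kk_j$ or on $q$, and use $q\les r$. For $r\les1$ this gives
\[
|D\bar\beta|\les1+\sum_j\min(r,2^{\lambda-j}/r)\les\lambda .
\]
Use the kernel with this value of $\lambda$, and set $Y=N^s[\pt_\theta q]=\Im\int q\,\pt_\phi\kn$. There are $O(\lambda+L)$ nonzero pieces, each contributing $O(r^3L)$, and the far part is $O(r^2)$. So $Y\les\lambda r^2$. By \eqref{homol},
\[
D_tY-\pt_\theta\bar\beta^s=-\int\kr\,\pt_\theta q+\Im\int q\,(\bar\beta\cdot D+\bar\beta'\cdot D')\pt_\phi\kn+\Im\int\pt_\phi\kn\,D_tq .
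\]
The first integral is at most $Cr\sum_j\kappa_j\min(2^j,2^\lambda)\les\lambda r^2$. On the support of $\kn_j$ we have $\bar\beta-\bar\beta'\les\lambda2^{-j}$. Hence the second integral is at most $Cr^2+C\lambda r^3\sum_j2^{-j}/\kappa_j\les\lambda^2r^2$. The third is $O(r^2)$, since $D_tq$ is bounded and supported in $R\le r'\le2R$.

Let $\tilde p=p_1+r^{-2}Yp_2$ and $E=|\tilde p|+\lambda|p_2|$, so that $p_1\les E$. Differentiating $D_t\bar w=0$ gives
\begin{align*}
D_t\tilde p&=r^{-2}(D_tY-\pt_\theta\bar\beta^s-Y\pt_s\bar\beta^s)p_2+(2r^{-2}Y-\pt_\theta\bar\beta^\theta-Y\pt_s\bar\beta^\theta)p_1,\\
D_tp_2&=(2\bar\beta^s-\pt_s\bar\beta^s)p_2+(2-r^2\pt_s\bar\beta^\theta)p_1 .
\end{align*}
So $D_tE\les\lambda E$ on trajectories with $\lambda r^2\les1$. On all other trajectories the gradient of the full velocity is $O(\lambda)$. In both cases we obtain $A(t)\le C\lambda e^{C\lambda(t-t_0)}A(t_0)$.

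Choose $\tau_0$ with $e^{C\tau_0}=\sqrt2$, and then $\lambda$ so large that $C\lambda2^{\lambda/2}A(t_0)<2^\lambda$. By continuity, $A\le2^\lambda$ on $[t_0,t_0+\tau_0]$. Since $\tau_0$ does not depend on $A(t_0)$, finitely many steps cover $[0,T]$.
\end{proof}

For higher derivatives, fix $\tau\in(0,t_1]$ and work on $0\le t\le\tau$. Set
\[
\Lambda=1+2\tau/r^2,\qquad e_1=\pt_\theta,\qquad e_2=\Lambda^{-1}\pt_s,\qquad e_3=Z=\pt_s+2t\pt_t .
\]
Let $|F|_n=\sum_{|\alpha|\le n}|e^\alpha F|$, where $e^\alpha$ runs over words in these fields. All estimates will be uniform in $\tau$. Note that $\Lambda\les r^{-2}$ and $\Lambda^{-1}r^{-2}\le1/\tau$.

The bounds of Lemma \ref{kernel} control $|\cdot|_n$ of the corresponding integral operators, if $f$ is replaced by $|f|_n$ on the right. Indeed, $\pt_\theta$ and $t\pt_t$ commute with the operators. For $\pt_s$, write $\pt_s=(\pt_s+\pt_{s'})-\pt_{s'}$ and integrate the last term by parts. This handles $Z$, and it handles $e_2$ where $|\sigma|\le1$, since there $\Lambda(r)\sim\Lambda(r')$. In the far part we leave $e_2$ on the kernel. The same rule applies to $\beta$.

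Let $\Gamma_1=\pt_\theta$, $\Gamma_2=0$ and $\Gamma_3=Z+2$, so that $\Gamma_i\bar\beta=\beta[\Gamma_i\bar w]$. Define
\[
Y_i=N^s[\Gamma_iq],\quad X_i=e_i+Y_i\pt_s\quad(i=1,3),\qquad Y_2=\Lambda^{-1},\quad X_2=e_2 .
\]
A direct computation gives
\begin{equation}\label{comm}
\begin{aligned}
[D_t,X_i]-2\cdot1_{i=3}D_t&=(D_tY_i-\Gamma_i\bar\beta^s-Y_i\pt_s\bar\beta^s)\pt_s+(2r^{-2}Y_i-\Gamma_i\bar\beta^\theta-Y_i\pt_s\bar\beta^\theta)\pt_\theta\\
&=:c_{i1}X_1+c_{i2}X_2,
\end{aligned}
\end{equation}
where we substitute $\pt_s=\Lambda X_2$ and $\pt_\theta=X_1-\Lambda Y_1X_2$.

\begin{lemma}\label{higher}
For $r\le R$ we have $|q|_4\les r$ and
\[
|\bar\beta|_4+|D\bar\beta|_3+\tau|c_{ij}|_3+\Lambda\big(|Y_i|_3+|DY_i|_3+r^2|D^2Y_i|_3\big)\les1 .
\]
\end{lemma}

\begin{proof}
Let $Q_n(t)=1+\sup r^{-1}|q|_n$. It is finite because $q$ is smooth and vanishes near $0$. Suppose that $Q_{n-1}\les1$, where $1\le n\le4$. As in Lemma \ref{first},
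\[
|\bar\beta|_n+|D\bar\beta|_{n-1}\les Q_n\Big(1+r\sum_j\min(1,2^{-j}\Lambda)\Big)\les Q_n .
\]
For $i=1,3$ we have
\[
D_t\Gamma_iq=-\dv\big(q\,b[\Gamma_i\bar w]\big)+F_i,\qquad F_i=-c_0(\Gamma_i\bar\beta\cdot D\chi_0+\bar\beta\cdot D\Gamma_i\chi_0).
\]
Apply \eqref{NF} with $\nu=0$, and move the divergence onto the kernel. Then $D_tY_i-\Gamma_i\bar\beta^s$ is a sum of integrals of $\kr,\kn,D\kn,D'\kn$ against $\Gamma_iq$, $\bar\beta\,\Gamma_iq$, $q\,\Gamma_i\bar\beta$ and $F_i$, one of which is multiplied by $\bar\beta(y)$. Lemma \ref{kernel} yields
\begin{equation}\label{coef}
|\Lambda Y_i|_{n-1}\les1+L\cM|q|_n+\cS|q|_n\les Q_n,\qquad \tau|c_{ij}|_{n-1}\les Q_n .
\end{equation}
These bounds are linear in $Q_n$. For $n\ge2$, this is because at most one factor in each product has top order. For $n=1$, it follows from Lemma \ref{first}. That lemma also bounds $\Lambda Y_i$ and $\tau c_{ij}$ for $i\le2$, so that $|X_1\bar w|+|X_2\bar w|\les r$ by \eqref{comm}.

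It follows that $D_tX^\alpha\bar w\les\tau^{-1}Q_nr$ for $|\alpha|=n$. Hence $X^\alpha\bar w\les r\mathcal I$, where $\mathcal I=1+\tau^{-1}\int_0^tQ_n$. Returning to the fields $e_i$, we get
\[
r^{-1}|q|_n\les\mathcal I+\sum_i|\Lambda Y_i|_{n-1}.
\]
Fix a small $r_*>0$. On trajectories that meet $\{r\ge r_*\}$, the factors $\Lambda$ and $r^{-2}$ are bounded. Commuting $D_t$ directly with the $e_i$ there gives $\sup_{r\ge r_*}|q|_n\le C(r_*)\mathcal I$. For $r\le r_*$, the first bound in \eqref{coef} then gives $|\Lambda Y_i|_{n-1}\le Cr_*^{1/2}Q_n+C(r_*)\mathcal I$. If $r_*$ is small we conclude that $Q_n\les\mathcal I$, and Gronwall's lemma gives $Q_n\les1$. The bounds on $DY_i$ and $D^2Y_i$ follow from Lemma \ref{kernel}.
\end{proof}

\subsection{Construction of the viscous approximation}

Solve $\bar Pg_*=0$ in the annulus $c\delta<r<R$, with $g_*=\bar w$ on the parabolic boundary. For $m=\delta^{-1/2}$, the functions $r^{\pm m}e^{Cmt+t/t_1}$ are supersolutions, by \eqref{basic}. If $c$ is small and $R$ is large, it follows that $g_*-c_0\les2^{-m}$ for $r\le8c\delta$, and $g_*\les2^{-m}$ for $r\ge R/8$.

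In these two zones $\bar w$ is constant, so $b[\bar w]$ is harmonic. In the time variable $t/t_1$ the viscosity is $\delta^4$. Interior parabolic estimates therefore lose only powers of $\delta$. So the spatial derivatives of $g_*$ are smaller than any power of $\delta$ on $2c\delta\le r\le4c\delta$ and on $R/4\le r\le R/2$. By the equation and Lemma \ref{higher}, so are the derivatives $e^\alpha g_*$ with $1\le|\alpha|\le4$. We define $g$ by cutting $g_*$ off to $c_0$ and to $0$ across these two annuli. Then $\bar Pg\les\nu\delta^M$.

\begin{lemma}\label{bern}
For $r\le R$ we have $|g-c_0|_4\les r$ and $|g-c_0|_2+|\bar w-c_0|_2\les r^k$.
\end{lemma}

\begin{proof}
We have $[\Delta,\pt_\theta]=0$, $[\Delta,Z]=2\Delta$ and
\[
[\Delta,Y\pt_s]=2Y\Delta+r^{-2}\big(2DY\cdot D\pt_s+(D\cdot DY)\pt_s\big).
\]
On the annulus, $\nu r^{-4}\les1/t_1\le1/\tau$. So Lemma \ref{higher} gives
\[
[\bar P,X_i]=2\cdot1_{i=3}\bar P+\sum_{j=1,2}\big(\tau^{-1}a_{ij}X_j+\nu r^{-2}\tilde a_{ij}\cdot DX_j\big),\qquad|a_{ij}|_3+|\tilde a_{ij}|_3\les1 .
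\]
Also $[D,X_i]=\Lambda(DY_i)X_2$. Let $\mathcal Q=\sum_{|\alpha|\le n}|X^\alpha(g-c_0)|^2$ and $\mathcal D=\sum_{|\alpha|\le n}|DX^\alpha g|^2$, with $n\le4$. On $4c\delta<r<R/4$ we obtain
\[
\bar P\mathcal Q\le C\tau^{-1}\mathcal Q+C\nu r^{-2}\sqrt{\mathcal Q\mathcal D}-2\nu r^{-2}\mathcal D\le C'\tau^{-1}\mathcal Q .
\]
Compare $\mathcal Q$ with $Ce^{Ct/\tau}r^2$ if $n=4$, and with $Ce^{Ct/\tau}r^{2k}$ if $n=2$. The same argument without viscosity applies to $\bar w$.
\end{proof}

This proves \eqref{g1}.

\subsection{Estimating the velocity of the corrector}

It remains to prove \eqref{g2}. We do so at the time $t=\tau$, which is arbitrary. Let $J=J^1X_1+J^2X_2=J^s\pt_s+J^\theta\pt_\theta$ be the vector field with $J(0)=0$ and
\[
[D_t,J]=\nu\nabla g\cdot\nabla=\nu r^{-2}\big(\Lambda^2(e_2g)\,e_2+(e_1g)\,e_1\big)=:S^1X_1+S^2X_2 .
\]
Its divergence $w_1=(\pt_s+2)J^s+\pt_\theta J^\theta$ solves $D_tw_1=\nu\Delta g$. So $g-\bar w-w_1\les\nu\delta^M$, and it suffices to treat $w_1$.

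By \eqref{comm}, $D_tJ^j+\sum_{i\le2}c_{ij}J^i=S^j$, and $|S^j|_3\les\nu\Lambda^2/r$ by Lemma \ref{bern}. Apply $X^\alpha$ and integrate along trajectories. With $\mm=\nu t/r$, we get
\begin{equation}\label{flux}
|J^\theta|_3+t|D_tJ^\theta|_3+\Lambda|J^s|_3+|w_1|\les\mm\Lambda^2 .
\end{equation}

Write $F\in\cO_j(\mu)$ if $F=\sum_{|a|\le j}D^aF_a$ with $F_a\les\mu$. For $a\le3$ the field $Z^a\bar\beta$ is bounded and Lipschitz in $(s,\theta)$, and $D\cdot Z^a\bar\beta=-2Z^a\bar\beta^s$. Hence $Z^a\bar\beta\cdot D$ maps $\cO_j(\mu)$ to $\cO_{j+1}(\mu)$ for $j=0,1$. The definitions of $Z$ and $D_t$ give
\begin{equation}\label{mix}
\Lambda\pt_\theta F=\pt_\theta F+\pt_sF-2t\bar\beta\cdot DF-ZF+2tD_tF .
\end{equation}
Moreover, $D_tZ^iF-(Z+2)^iD_tF$ is a combination of terms $Z^a\bar\beta\cdot DZ^lF$ with $a\le i$ and $l<i$.

Apply \eqref{mix} first to $F=Z^iJ^\theta$ with $i\le2$. Then apply it to $F=Z^iw_1$ with $i\le1$, noting that $t(Z+2)^iD_tw_1=\nu t\Delta Z^i(g-c_0)\in\cO_2(\mm)$. We obtain
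\begin{equation}\label{weak}
Z^iw_1\in\cO_1(\mm\Lambda)\quad(i\le2),\qquad \pt_\theta Z^iw_1\in\cO_2(\mm)\quad(i\le1).
\end{equation}

For odd test functions there is a further gain. Let $\varphi(-y)=-\varphi(y)$ be supported in a dyadic annulus of radius $r$, with $D^a\varphi\les1$ for $a\le3$. We claim that
\begin{equation}\label{odd}
\int\varphi\,w_1\,ds\,d\theta\les\mm\,(\Lambda^{-1}+r^{1/2}).
\end{equation}
Write $\bar\beta=\beta_0+\beta_1$, where $\beta_0^\theta+i\beta_0^s=\pi c_0-e^{2i\theta}\int q\,y'^{-2}dy'$ corresponds to the linear part of $b[\bar w]$. Since $\kk+\zeta^2=O(|\zeta|^3)$ near $\zeta=0$, the kernel estimate in Lemma \ref{first} gives $|\beta_1|+|D\beta_1|\les rL$. Write $\varphi=\pt_\theta\varphi_1$ with $\varphi_1$ odd, integrate by parts, and use \eqref{mix} with $F=w_1$. The term containing $\beta_1$ is $O(\mm rL)$, by the first part of \eqref{weak}. The term containing $D_tw_1$ is $O(\mm/\Lambda)$. Every other term pairs $w_1$ or $Zw_1$ with an odd function that is $O(\Lambda^{-1})$ with two derivatives. Such a function is again a $\theta$-derivative, so the second part of \eqref{weak} bounds these terms by $C\mm/\Lambda$. This proves \eqref{odd}.

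Summing \eqref{odd} over dyadic radii $r'\les1$ gives
\[
\Big|\int Kw_1\Big|+\frac1r\Big|\int\vartheta\zeta\,w_1\,dy'\Big|\les\nu t\sum_{r'}\Big(\frac{r'^2}{r'^2+t}+r'^{1/2}\Big)\les\nu .
\]
The kernel $\pt_\phi\kl_\infty-\vartheta\zeta$ is the $\phi$-derivative of a smooth kernel of size $\min(|\zeta|^2,|\zeta|^{-1})$. By \eqref{weak}, it contributes $O(\cS\mm)=O(\mm)$ to $\beta[w_1]$. By \eqref{flux} and \eqref{weak}, the kernel $\Im\kk_j=\pt_\phi\kl_j$ contributes $O(\min(\mm,2^{-j}\mm\Lambda^2))$, and $\Re\kk_j$ contributes $O(\min(\mm\Lambda,2^{-j}\mm\Lambda^2))$. The sums over $j$ are $O(\mm L)$ and $O(\mm\Lambda L)$. Finally,
\[
r^{-2}\int\vartheta w_1\,dy'=-r^{-2}\int J^s\pt_{s'}\vartheta\,dy'\les\mm\Lambda .
\]
The terms with a factor $\Lambda\les r^{-2}$ occur only in $\beta^\theta$. This proves \eqref{g2} and Proposition \ref{approx}. \qed

\begin{remark}\label{C3}
Suppose that $w_0\in C^3$ and $\nabla w_0(0)=0$. The same proofs, with one derivative less, give $|g-c_0|_3\les r^2$ and then $w_1\in\cO_1(\nu t\Lambda)$, $\pt_\theta w_1\in\cO_2(\nu t)$. The dyadic sum now converges without \eqref{odd}, so Proposition \ref{approx} still holds. The fourth derivative is used nowhere else.
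\end{remark}

\section{Inviscid limit for the irregular part}\label{sec3}

In the moving frame, $P\rho=Pw=0$, where
\[
P=\pt_t+U\cdot\nabla-\nu\Delta,\qquad U=K\star\rho+b[w]+u_0,\qquad u_0=(K\star w)(0)-\dot z^\nu=-\int\rho\,b[w].
\]
Set $\eps=\sqrt{\nu t}$, $\xi=y/\eps$, $W(t,\xi)=\eps^2\rho(t,y)$, $G=G_1$ and $f=W-G$.

\begin{proposition}\label{core}
On $(0,T]$ we have
\[
\int\langle\xi\rangle|f|\,d\xi+|u_0|\les\eps^2,\qquad |w-c_0|+|b[w]|\les r+\eps,\qquad|U-K\star G_{\nu t}|\les r+\eps^{3/4}.
\]
For each fixed $c>0$ we also have $|K\star\rho-K|\les\eps^3/r^2$ on $c\sqrt\eps\le r\le 2R$.
\end{proposition}

\subsection{Relative entropy and a priori estimates}

Let $\Psi[F]=\log|\cdot|\star F$, $\Omega=(1-e^{-|\xi|^2/4})/|\xi|^2$, $V=\eps^{-1}(b[w](\eps\xi)+u_0)$ and $\mathcal L=\Delta+\frac12\xi\cdot\nabla+1$. Then $\int f=0$, $\int\xi f=0$ and
\begin{equation}\label{feq}
\pt_tf+\eps^{-2}\pt_\theta\big(\Omega f+\tfrac12G\Psi[f]\big)+\eps^{-2}(K\star f)\cdot\nabla f+V\cdot\nabla(G+f)=t^{-1}\mathcal Lf .
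\end{equation}
Let $H=\int W\log(W/G)$ and $I=\int W|\nabla\log(W/G)|^2$. Since $\int W\,\xi\cdot(K\star W)=0$ and $\int G\,\xi\cdot V=0$,
\begin{equation}\label{ent}
\dot H+t^{-1}I=\frac12\int\xi\cdot V\,f .
\end{equation}
We have $\|\sqrt W-\sqrt G\|_2^2\le H\le I$, the last by the logarithmic Sobolev inequality. Nash's estimate for a divergence free drift gives $W\les1$. Hence $\|f\|_1+\|f\|_2\les\sqrt H$. With $R_0=|\log\eps|$, we also have for each $n$
\begin{equation}\label{moments}
\int_{|\xi|\le R_0}\langle\xi\rangle^n|f|\les\sqrt H+R_0^nH,\qquad\int_{|\xi|\ge R_0/2}|\xi|^2|f|\les H+\eps^{10}.
\end{equation}
The first bound follows from $|f|\le2\sqrt G\,|\sqrt W-\sqrt G|+|\sqrt W-\sqrt G|^2$. The second follows from $ab\le(a\log a-a+1)+e^b-1$, with $a=W/G$ and $b=|\xi|^2/8$.

Fix $\nu$ for the moment. Since $b[w]$ is bounded, $\int r^2\rho\les\nu t+t^2$, so $H$ is bounded as $t\to0$. By \eqref{bf}, \eqref{ent} and \eqref{moments},
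\[
t\dot H+H\le CtR_0^3(\sqrt H+H+\eps^{10}).
\]
For small $t$ this gives $t\dot H+H/2\le Ct^2R_0^6$, and so $H\les t^2R_0^6$. Therefore
\begin{equation}\label{boot}
H\le\eps^{4-\gamma},\qquad\gamma=1/100,
\end{equation}
holds on an initial interval, which may depend on $\nu$. We work on the maximal such interval in $(0,T]$ and improve \eqref{boot}. There the term $R_0^nH$ in \eqref{moments} can be dropped.

Let $d(t)=\|K\star(\rho-G_{\nu t})\|_\infty=\eps^{-1}\|K\star f\|_\infty$ and $\ell=\eps+\int_0^td$. We have $\|K\star f\|_\infty\les\|f\|_1+\|f\|_p$ for $p>2$. Taking $p$ close to $2$ gives $d+\ell\les\eps^{1-\gamma}$.

\begin{lemma}\label{barrier}
Under \eqref{boot}, $|w-c_0|\les r+\ell$ and $|b[w]|+|u_0|\les r+\eps$. In particular $V\les\langle\xi\rangle$.
\end{lemma}

\begin{proof}
Let $\varrho=(r^2+4\nu t)^{1/2}+\int_0^td$. Since $K\star G_{\nu t}$ is tangent to circles, $P\varrho\ge-|b[w]|-|u_0|$. By \eqref{bf}, Jensen's inequality and $\int r\rho\les\eps$, this is at least $-C\varrho\log(1/\varrho)$ where $\varrho<1/2$. Thus $\varrho^{\exp(-Ct)}$ is a supersolution there, and $|w-c_0|\les(r+\ell)^a$ for some $a>0$. Now \eqref{bf}, applied to $w-c_0\chi_0$, gives $b[w]\les r+r\ell^a\log_+(\ell/r)\les r+\eps$. Hence $u_0\les\eps$ and $P\varrho\ge-C\varrho$. Comparison with $Ce^{Ct}\varrho$ finishes the proof.
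\end{proof}

\subsection{The background inside the core}

Regard $w$ as a function of $\xi$, and set $R_1=\eps^{-\gamma}$. Split $w=w_{\rm in}+w_{\rm out}$, with $w_{\rm in}=\chi(|\xi|/R_1)w$. Let $\psi_{\rm in}=\Psi[w_{\rm in}]$, and let $\psi_{\rm out}$ be $\Psi[w_{\rm out}]$ minus its affine part at $0$. Up to a linear function of $\xi$, we have $\xi\cdot V=-\pt_\theta(\psi_{\rm in}+\psi_{\rm out})$. Each of the last two terms is $O(\langle\xi\rangle^2)$, by Lemma \ref{barrier}.

\begin{lemma}\label{inner}
Under \eqref{boot}, $\mu(t)=\nu+\|\pt_\theta\psi_{\rm in}(t)\|_{L^2(|\xi|\le R_0)}$ satisfies $\int_0^t\mu\les\nu t$.
\end{lemma}

\begin{proof}
It suffices to show that $\mu$ is $O(\nu)$ in $L^2(dt/t)$ on each interval $[t_0/2,t_0]$. Continue $w$ to $[t_0,2t_0]$ with the velocity $K\star G_{\nu t}$; the bound on $w-c_0$ persists. We have
\[
(t\pt_t+\nu^{-1}\Omega\pt_\theta-\Delta)w=\big(\tfrac12\xi-\nu^{-1}K\star f-tV\big)\cdot\nabla w,
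\]
where $f$ and $V$ are replaced by zero after $t_0$. For $|\xi|\les R_1$, the drift on the right is $O(R_1)$ and $w-c_0\les\eps R_1$. The energy estimate with a radial cutoff gives $\|\nabla w\|\les\eps R_1^3$ there, in $L^2(d\xi\,dt/t)$.

Let $v$ be $w-c_0$ times a smooth cutoff in $\log(t/t_0)$ and a radial cutoff at the scale $R_1$. We choose both equal to $1$ on the support of $w_{\rm in}$ for $t\in[t_0/2,t_0]$. Then $(t\pt_t+\nu^{-1}\Omega\pt_\theta-\Delta)v=F$, with $\|F\|\les\eps R_1^4$. Take the Fourier transform in $\log t$, and the Fourier modes $v_m$ in $\theta$. Lemma \ref{resolvent} and Plancherel's theorem give, for $m\ne0$ and any function $|a(\xi)|\le1$,
\[
\Big\|\int a\,v_m\,d\xi\Big\|_{L^2(dt/t)}\les R_1^6(\nu/|m|)^{4/7}\|F_m\| .
\]
The same bound holds with the factor $\chi(|\xi|/R_1(t))$ inserted. To see this, write the factor as its initial value plus the integral of its derivative in $\log t$, and use Minkowski's inequality.

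By \eqref{modes}, the $m$th mode of $\pt_\theta\psi_{\rm in}$ at a given point is such an integral. Since $\sum|m|^{-8/7}<\infty$, the $L^2(dt/t)$ norm of $\mu-\nu$ is at most $CR_0\,\nu^{4/7}\eps R_1^{10}\les\nu^{4/7}\eps^{0.89}\les\nu$.
\end{proof}

\subsection{Construction of the deformed profile}

For $m\ge2$ and $j\ge0$ define, in complex notation,
\[
a_{m,j}=-\frac1m\int\xi^{-m}|\xi|^{-2j}w_{\rm out}\,d\xi=-\frac{\eps^{m+2j-2}}m\int\frac{1-\chi(r/\eps R_1)}{y^mr^{2j}}\,(w-c_0\chi_0)\,dy .
\]
On the domain of integration, $|w-c_0\chi_0|+|U-K|\les r$ and $\nu/r^2\les1/t$. Using $Pw=0$, we get for bounded $m$ and $j$
\begin{equation}\label{amj}
a_{m,j}\les R_1^{2-m-2j},\qquad \dot a_{m,j}=-im\eps^{-2}a_{m,j+1}+O(1/t).
\end{equation}
With $m_0=300$, the expansion of the logarithm gives
\[
\pt_\theta\psi_{\rm out}=\pt_\theta\Re\sum_{m=2}^{m_0}a_{m,0}\xi^m+O(\eps^2),\qquad|\xi|\le R_0 .
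\]
Let $\mathcal A\varphi=\Omega\varphi+\frac12\Psi[G\varphi]$. By Lemma \ref{invert}, there are functions $\varphi_{m,j}$ of mode $m$ with $\varphi_{m,0}=\xi^m$ and $\mathcal A\varphi_{m,j+1}=\varphi_{m,j}$. Define
\begin{gather*}
\Phi=-\frac{\eps^2}2\chi\Big(\frac{|\xi|}{R_0}\Big)\Re\sum_{m=2}^{m_0}\sum_{j=0}^{m_0-1}a_{m,j}\varphi_{m,j+1},\\
\mathcal E=\pt_t\Phi+\eps^{-2}\pt_\theta\mathcal A\Phi+\tfrac12\pt_\theta(\psi_{\rm in}+\psi_{\rm out}).
\end{gather*}
By \eqref{amj}, the sum over $j$ in $\mathcal E$ telescopes. Its first term cancels the expansion of $\frac12\pt_\theta\psi_{\rm out}$, and its last term has the coefficient $a_{m,m_0}\les\eps^6$. The effect of the cutoff inside $\Psi[G\Phi]$ is smaller than any power of $\eps$. So for some fixed $n$,
\begin{equation}\label{resid}
\begin{gathered}
|\Phi|+|\nabla\Phi|+|\nabla^2\Phi|\les\eps^2\langle\xi\rangle^n1_{|\xi|\le R_0},\\
\mathcal E\les\big(|\pt_\theta\psi_{\rm in}|+\nu\langle\xi\rangle^n\big)1_{|\xi|\le R_0}+|\xi|^21_{|\xi|\ge R_0/2}.
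\end{gathered}
\end{equation}

\subsection{Proof of Proposition \ref{core}}

Let $\mathcal H=H-\int\Phi f+\frac12\int G\Phi^2$. Then $\mathcal H-H\les\eps^2\sqrt H+\eps^4$. Both $f$ and $G\Phi$ are orthogonal to linear functions, and $\int G\Phi\,\pt_\theta\mathcal A\Phi=0$. So \eqref{feq} and \eqref{ent} give
\[
\dot{\mathcal H}+\frac It=-\int(f-G\Phi)\mathcal E-\eps^{-2}\int f\,(K\star f)\cdot\nabla\Phi-\int f\Big(V\cdot\nabla\Phi+\frac1t\mathcal L^*\Phi\Big).
\]
Since $K$ is odd, the middle term is at most
\[
\eps^{-2}\iint\frac{|\nabla\Phi(\xi)-\nabla\Phi(\xi')|}{|\xi-\xi'|}|f(\xi)||f(\xi')|\les\Big(\int\min(\langle\xi\rangle,R_0)^n|f|\Big)^2\les H+\eps^{10}.
\]
By \eqref{moments} and \eqref{resid}, it follows that
\[
\dot{\mathcal H}+I/t\le C(H+\eps^4)+C\mu\,(\sqrt H+\eps^2).
\]
Integrate from $0$, where $\mathcal H$ vanishes, and use Lemma \ref{inner}. With $H_*(t)=\sup_{t'\le t}H(t')$, we get
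\[
H_*(t)+\int_0^t\frac I{t'}\,dt'\les\eps^4+\eps^2\sqrt{H_*(t)}+\int_0^tH_* .
\]
By Gronwall's lemma the left side is $O(\eps^4)$. This improves \eqref{boot} for small $\nu$, so the estimate holds on all of $(0,T]$. The bound on $\int\langle\xi\rangle|f|$ follows from \eqref{moments}.

For $v=\sqrt W-\sqrt G$ we have $I=4\|\nabla v\|_2^2+\frac14\|\xi v\|_2^2-2\|v\|_2^2$. So $\|f\|_4\les\|v\|_{H^1}\les\sqrt I$, and $\int_0^td\les\nu^{-1/2}\int_0^t\sqrt{I/t'}\les\eps$. Lemma \ref{barrier} now gives the bounds on $w$, $b[w]$ and $U$. Moreover,
\begin{equation}\label{u0}
u_0=-\int(\rho-G_{\nu t})\,b[w]-\int(K-K\star G_{\nu t})(w-c_0)=O(\eps^3)+O(\eps^2).
\end{equation}

Finally, fix $t$ and test $P\rho=0$ on $[0,t]$ against $(r^2+\eps(t)^{3/2})^{n/2}$. The bound on $U$ gives $\int r^n\rho\les\eps^{3n/4}$ for every $n$. For $r\ge c\sqrt\eps$, the mass of $\rho$ outside $B_{r/2}$ is thus smaller than any power of $\eps$. So is the velocity that it induces, since $\rho\les\eps^{-2}$. Inside $B_{r/2}$ we use $K(y-y')-K(y)\les r'/r^2$ and $\int r'|\rho-G_{\nu t}|\les\eps^3$. This proves the last claim. \qed

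\section{Inviscid limit for the regular part}\label{sec4}

We return to the interval $[0,t_1]$, with $\delta^4=\nu t_1$ and $\bar z,\bar w,g$ as in Section \ref{sec2}. From now on $\varrho=(r^2+\delta^2)^{1/2}$. For a small constant $r_0$, chosen below, set
\[
\varpi=\delta^4\big(\varrho^{-5/2}+r_0\,\delta\varrho^{-4}\big),\qquad\|F\|=\sup|F|/\varpi .
\]

\begin{proposition}\label{stab}
On $[0,t_1]$ we have $|w-g|\les\min(1,\varrho)^{k-1}\varpi$ and $|z^\nu-\bar z|\les\delta^4$. The same bounds hold for $w^0-\bar w$ and $z-\bar z$, where $w^0(t,y)=\w^E(t,z(t)+y)$.
\end{proposition}

\subsection{Equations for the remainder}

Let $N_0$ be the operator with kernel
\[
\chi_0(r)\Big[1-\big(1-\chi(r/r_0)\big)\big(1-\chi(r'/r_0)\big)\Big]\kn .
\]
Lemma \ref{kernel} holds for $N_0$ uniformly in $r_0$. The cutoffs are radial, so \eqref{NF} holds for $N_0$ on $B_R$, with one extra term. That term comes from $r,r'\ge r_0/2$ and is at most $C(r_0)\delta^4\|f\|$.

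We have $\int_{r'<r}r'\varpi\,dy'\les\delta^4(r^{1/2}+r_0)$. Hence, for $\delta\les r\le2R$ and with constants independent of $r_0$,
\begin{equation}\label{env}
\frac{\delta^4L}r+\cR\varpi\les r\varpi,\qquad |N_0[f]|\les r_0^{1/2}\,r\varpi\,\|f\| .
\end{equation}
Similarly, $|N_0[f]|\les r_0^{1/2}r\,\|f\|_{L^1\cap L^\infty}$ and $|DN_0[f]|\les r_0\|f\|_{L^1\cap L^\infty}$ everywhere.

We compare $w$ with a deformation of $g$. A hat denotes composition with the map $\Theta$ defined by
\begin{equation}\label{fix}
\Theta(s,\theta)=(s,\theta)-\cN,\qquad\cN=N_0[h],\qquad h=w-\hat g .
\end{equation}
Since $Dg\les1/r$, the map $F\mapsto g\circ(\mathrm{id}-N_0[w-F])$ is a contraction in the supremum norm when $r_0$ is small. It acts on the continuous functions supported in $B_R$ and bounded by $\|g\|_\infty$. So \eqref{fix} has a unique solution. By the implicit function theorem, $\hat g$ is $C^1$ in $t>0$, and it is smooth in $y$. The map $\Theta$ is a diffeomorphism close to the identity, and equal to it outside $B_{2R}$. By Lemma \ref{kernel} and \eqref{env},
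\begin{equation}\label{Nb}
|\cN|+|D\cN|\les r\varpi\|h\|\quad(r\gtrsim\delta),\qquad|\hat g-g|\le Cr_0^{1/2}r^{k-1}\varpi\|h\| .
\end{equation}
With \eqref{init}, this gives $\|h(0)\|\le C(r_0)$ and $h(0)\les\min(1,\varrho)^{k-1}\varpi$.

Let $u$ and $\bar u$ be the $(s,\theta)$ components of $U$ and of $K+b[\bar w]$. Since $s$ and $\theta$ are harmonic, the chain rule gives
\begin{equation}\label{heq}
-Ph=P\hat g=\widehat{\bar Pg}+\widehat{Dg}\cdot\mathcal T+O\big(\nu r^{-2}|\widehat{D^2g}|\,(|\cN|+|D\cN|)\big),\qquad \mathcal T=u-\hat{\bar u}-P\cN .
\end{equation}
The right side is supported in $c\delta/2\le r\le R$. There, Proposition \ref{core} gives
\begin{equation}\label{T}
\mathcal T=\big(\beta[h]-PN_0[h]\big)+\beta[\hat g-g]+\beta[g-\bar w]+(\bar u-\hat{\bar u})+O(\delta^4/r).
\end{equation}

\subsection{Estimating the forcing term}

Let $\mathcal B=t_1^{-1}(1+\|h\|)\,r\varpi$. We call a vector \emph{admissible} if, on $c\delta/2\le r\le R$, its $s$ component is $O(\mathcal B)$ and its $\theta$ component is $O(r^{-2}\mathcal B)$. Constants may now depend on $r_0$. By \eqref{g1}, \eqref{g2}, \eqref{env} and \eqref{Nb}, the last three terms in \eqref{T} are admissible.

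\begin{lemma}\label{deform}
The vector $\beta[\hat g-g]$ is admissible, and $|\int(\hat g-g)|+|\int K(\hat g-g)|\les\delta^4\|h\|$.
\end{lemma}

\begin{proof}
Let $\mathcal J=1+O(|\cN|+|D\cN|)$ be the Jacobian of $\Theta$ with respect to area. A change of variables gives $\int\varphi\,(\hat g-g)=\int_{B_{2R}}(\varphi-\hat\varphi\mathcal J)(\hat g-c_0)$. Write $\varphi-\hat\varphi$ as an integral along the diffeomorphisms $\mathrm{id}-a\cN$, $0\le a\le1$. Then \eqref{Nb} gives
\[
\int\varphi\,(\hat g-g)\les\|h\|\int_{c\delta/4<r'<2R}\big(|\varphi|+|D'\varphi|\big)\,r'^2\varpi\,dy' .
\]
The choices $\varphi=1$ and $\varphi=K$ give the two integral bounds. The far part of $r^{-2}\kk$ gives $O((\delta^4/r+r^2\varpi)\|h\|)$. Each of the $O(L)$ kernels $r^{-2}\kk_j$ with $2^{-j}\ge r$ gives $O(r^2\varpi\|h\|)$. The remaining kernels have total $L^1$ norm $O(r)$, and for them we use the pointwise bound in \eqref{Nb}.
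\end{proof}

\begin{lemma}\label{cancel}
The vector $\beta[h]-PN_0[h]+N_0[Ph]$ is admissible.
\end{lemma}

\begin{proof}
We go through the terms of \eqref{NF}. The term with $\kr$, and the extra term from the cutoffs, are $O(r\varpi\|h\|)$. For $r\gtrsim\delta$ we have $U-K\les r$. So the transport terms obey the same bound, except for the part $r'\le c\delta/8$ of the term with $U'-K'$. There $\nabla'\kn\les1/r$ and $h=w-c_0$, and Proposition \ref{core} gives
\begin{equation}\label{hole}
\int_{r'\le c\delta/8}|U'-K'|\,|h|\,dy'\les\int_{r'\le\delta}\Big(\delta+\frac{e^{-r'^2/4\eps^2}}{r'}\Big)(r'+\eps)\,dy'\les\delta^4 .
\end{equation}
This part is therefore $O(\delta^4/r)$. Since $\int\varpi/r'\,dy'\les\delta^2$, the viscous terms are at most
\[
C\nu\big(r^{-4}\cR\varpi+r^{-2}\cR(\varpi/r'^2)\big)\|h\|\les\nu\big(r^{-3}\varpi+\delta^2r^{-3}\big)\|h\|\les\mathcal B .
\]

It remains to treat $\kk^0$, which enters only the $\theta$ component. The kernel $r^{-2}\chi(\sigma)\Re\kk$ gives $O(\varpi\|h\|)$. For $\vartheta$ we use conservation of mass. By \eqref{init}, \eqref{g1} and Lemma \ref{deform}, $\int h\les\delta^4(1+\|h\|)$. Hence
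\[
\Big|\int\vartheta h\,dy'\Big|\le\Big|\int h\Big|+\int_{r'>r/e}|h|\les\mathcal B .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{stab}}

Insert these estimates in \eqref{heq}, and use \eqref{g1} and $\nu r^{-4}\les1/t_1$. We find
\[
|Ph|\le r^{k-2}\big(C|N_0[Ph]|+C(r_0)\mathcal B\big),
\]
with $C$ independent of $r_0$. By \eqref{env}, we can fix $r_0$ so small that the first term is absorbed in the norm $\|\cdot\|$. Thus
\begin{equation}\label{Ph}
Ph\les t_1^{-1}(1+\|h\|)\,r^{k-1}\varpi\,1_{r\le R}.
\end{equation}
The radial component of $U$ is $O(\varrho)$, and $\nu\varrho^{-2}\le1/t_1$. So $e^{Ct/t_1}\varpi$ is a supersolution for $P$. The maximum principle and Gronwall's lemma give $\|h\|\les1$. A second comparison, with $(\varrho/(1+\varrho))^{k-1}\varpi$ in place of $\varpi$, gives $h\les\min(1,\varrho)^{k-1}\varpi$. With \eqref{Nb}, this proves the bound on $w-g$.

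For the centers, we have
\[
\dot z^\nu-\dot{\bar z}=-\int Kh-\int K(\hat g-g)-\int K(g-\bar w)-u_0 .
\]
The last three terms are $O(\delta^4/t_1)$, by Lemma \ref{deform}, \eqref{g2} and Proposition \ref{core}. For the first, note that $K\cdot\nabla(\chi_0y)=\chi_0K$. So \eqref{hole} and \eqref{Ph} give
\[
\int Kh=\frac d{dt}\int\chi_0\,y\,h+O(\delta^4/t_1),\qquad\int\chi_0\,y\,h\les\delta^4 .
\]
Integration in time gives $|z^\nu-\bar z|\les\delta^4$.

For the inviscid solution, keep $\delta$ and $t_1$, and repeat the proof with $w=w^0$, $g=\bar w$, $U=K+b[w^0]$ and no viscous terms. The bounds \eqref{basic} replace Proposition \ref{core}. The weak form of the transport equation shows that $N_0[w^0]$ is $C^1$ in time and satisfies \eqref{NF}. Integration along trajectories replaces the maximum principle. \qed

\section{Proof of the main theorems}

\subsection{The upper bounds}

\begin{proof}[Proof of Theorem \ref{main}]
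Apply Propositions \ref{core} and \ref{stab} with $t_1=t$, so that $\delta^4=\nu t$. They give \eqref{main1}.

Let $E(r)$ be the right side of \eqref{main2} without the constant. Since $D_t(g-\bar w)=\nu\Delta g+\bar Pg$, the bounds \eqref{g1} give
\[
g-\bar w\les\min(r^k,\delta^4r^{k-6})1_{r\le R}\les E .
\]
For $r\le1$ we have $\varrho^{k-1}\varpi\les\delta^4\varrho^{k-4}$. This is $O(\delta^{2k/3})$ if $r\le\delta^{2/3}=(\nu t)^{1/6}$, and $O(\delta^4r^{k-6})$ otherwise. For $r\ge1$ we have $\varpi\les\delta^4r^{-5/2}$. Therefore
\begin{equation}\label{frame}
|w-\bar w|+|w^0-\bar w|\les E .
\end{equation}
The frames of $z^\nu$ and $z$ differ by $O(\delta^4)$. Such a translation changes $E$ by a bounded factor, and it changes $\bar w$ by $O(\delta^4\varrho^{k-3}1_{r\le R})=O(E)$. This proves \eqref{main2}.

Integration gives \eqref{main3}. The bound with the center $z(t)$ follows from $\|\nabla G_{\nu t}\|_1\les(\nu t)^{-1/2}$, and the last assertion from Remark \ref{C3}.
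\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) We show that $w$ is nearly radial at a small multiple of the distance $\nu^{1/6}$, while $w^0$ is not. Let $\mathsf N=N^s[w-c_0\chi_0]$. By \eqref{NF}, Lemma \ref{kernel} and Proposition \ref{core},
\begin{equation}\label{action}
|\mathsf N|+|D\mathsf N|+|P(s-\mathsf N)|\les r^2,\qquad\nu^{1/4}\le r\le1 .
\end{equation}
Fix $t_0\in(0,t]$, and let $|y|=r$ with $\sqrt\nu=\mu r^3$, where $\mu$ stays in a compact subset of $(0,\infty)$. Let $\mathsf B$ be a planar Brownian motion, and let $\mathsf Y$ solve
\[
d\mathsf Y_\tau=-U(t_0-\tau,\mathsf Y_\tau)\,d\tau+\sqrt{2\nu}\,d\mathsf B_\tau,\qquad \mathsf Y_0=y .
\]
Then $w(t_0-\tau,\mathsf Y_\tau)$ is a martingale. Stop the process when $|\mathsf Y|$ leaves $(r/2,2r)$. It\^o's formula for $s-\mathsf N$ and \eqref{action} give
\[
\log(|\mathsf Y_\tau|/r)=r^2\big(\sqrt2\,\mu\,\mathsf b_\tau+O(1)+o(1)\big).
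\]
Here $\mathsf b=\int|\mathsf Y|^{-1}\mathsf Y\cdot d\mathsf B$ is a real Brownian motion, $O(1)$ is independent of $\mu$, and $o(1)$ tends to zero in probability as $\nu\to0$, uniformly in $\tau$. In particular, the probability of stopping tends to zero. Since $w-c_0=O_\mu(r^k)$ on the annulus, by \eqref{frame}, this event contributes $o(r^k)$ to $w(t_0,y)-c_0$. The angular velocity is $|\mathsf Y|^{-2}+O(1)$, so
\[
\arg\mathsf Y_{t_0}=\theta-\frac{t_0}{r^2}+2\sqrt2\,\mu\int_0^{t_0}\mathsf b_\tau\,d\tau+O(t_0)+o(1).
\]
The Gaussian term has variance $\frac83\mu^2t_0^3$, so it equidistributes modulo $2\pi$ as $\mu\to\infty$.

Let $\bar{\mathsf p}$ be the mean of $\mathsf p$, and let $\eta>0$. Choose first $t_0$ small, and then $r_1=c_1\nu^{1/6}$ with $c_1$ small. For small $\nu$ we obtain $|w(t_0)-c_0-\bar{\mathsf p}r^k|\le\eta r^k$ on $r_1/4\le r\le4r_1$. Now run the process backward from $t$ to $t_0$. Since $|\mathsf Y|/r\to1$ in probability,
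\[
|w(t)-c_0-\bar{\mathsf p}r^k|\le2\eta r^k,\qquad r_1/2\le r\le2r_1 .
\]

For $w^0$, the estimate \eqref{action} holds without viscosity. So inviscid trajectories change their radius by a factor $1+O(r^2)$. The flow preserves area and $\mathsf p$ is not constant. For small $\eta$, it follows that $|w^0(t)-c_0-\bar{\mathsf p}r^k|\ge4\eta r^k$ on a subset of $\{\frac34r_1\le r\le\frac32r_1\}$ of area comparable to $r_1^2$. Since $|z^\nu-z|=o(r_1)$, the $L^p$ error is at least a constant times $r_1^{k+2/p}$.

(ii) Suppose that $\sup_t\eps^{-2}\|f\|_1\to0$ along a sequence. Test \eqref{feq} against $\varphi\in C_c^\infty$ and integrate in time. We obtain $\int_0^{t_0}\!\int G\varphi\,\xi\cdot V\to0$ for every $t_0\le T$. On the other hand, $V\les\langle\xi\rangle$, and $V\to\nabla v^E(t,z(t))\xi$ by \eqref{bf}, \eqref{u0} and \eqref{frame}. This matrix exists and is continuous in $t$, since $w^0-c_0\les r$. For $\varphi=\chi(|\xi|)\,\xi\cdot\nabla v^E(0,z_0)\xi$ and small $t_0$, the limit of the integral is positive. This is a contradiction.

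(iii) Take $w_0=a\varphi$, where $\varphi\in C_c^\infty(\RR^2\setminus\{0\})$, $\int\varphi\,y\,r^{-6}dy\ne0$, and $a>0$ is small. By \eqref{frame} with $k=10$,
\[
\nu^{-1}|w-w^0|\les t\min\big((r+\nu^{1/6})^4,r^{-5/2}\big).
\]
By \eqref{u0} and Proposition \ref{core}, both $u_0$ and $K\star\rho-K$ are $o(\nu)$ on the support of $w^0$. So every weak-$*$ limit $h$ of $\nu^{-1}(w-w^0)$ satisfies $h\les t\min(r^4,r^{-5/2})$ and, away from the origin,
\[
\pt_th+(K+b[w^0])\cdot\nabla h+b[h]\cdot\nabla w^0=\Delta w^0 .
\]
In particular $h/t\rightharpoonup\Delta w_0$ as $t\to0$, uniformly over all such limits.

Along the same subsequence, $\nu^{-1}(z^\nu-z)\to z_1$, where $z_1(0)=0$ and $\dot z_1=-\int Kh$. Away from the origin we have $\Delta K=0$, $K\cdot\nabla K=-y/r^4$ and $\Delta(y/r^4)=8y/r^6$. Testing the equation for $h$ against $K$ gives
\[
\frac{\ddot z_1}t=\frac1t\int h\,\frac y{r^4}-\frac1t\int\big(h\,b[w^0]+w^0b[h]\big)\cdot\nabla K\ \longrightarrow\ 8a\int\varphi\,\frac y{r^6}+O(a^2)\qquad(t\to0).
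\]
For small $a$ the limit is not zero. Hence $|z_1(t)|\ge c_2t^3$ for small $t$, with $c_2>0$ independent of the subsequence. This is the first claim. The second follows from \eqref{main1}, since $\|G_{\nu t}(\cdot-x)-G_{\nu t}\|_1$ is comparable to $|x|/\sqrt{\nu t}$ for $|x|\le\sqrt{\nu t}$.
\end{proof}

\appendix
\section{Appendix}

We prove the two linear results used in Section \ref{sec3}. Here $r=|\xi|$. For $m\ne0$, the expansion of the logarithm gives
\begin{equation}\label{modes}
\Psi[F(r)e^{im\theta}]=-\frac\pi{|m|}e^{im\theta}\int_0^\infty\min\Big(\frac r{r'},\frac{r'}r\Big)^{|m|}F(r')\,r'dr' .
\end{equation}

\begin{lemma}\label{invert}
Let $F$ be a smooth function of mode $m\ge2$, all of whose derivatives grow at most polynomially. Then $\mathcal A\varphi=F$ has a solution with the same properties.
\end{lemma}

\begin{proof}
The equation reads $\varphi=F/\Omega+T_m\varphi$, where $T_m\varphi=-\Psi[G\varphi]/2\Omega$ acts on radial profiles. By \eqref{modes}, the kernels satisfy $0\le T_m\le T_1/m$. Since $\Psi[G\xi_1]=-2\pt_1\Psi[G]=-2\Omega\xi_1$, we have $T_1r=r$. So $T_m$ is a contraction for the norm $\sup|\varphi|/r$. The function $T_m(F/\Omega)$ has finite norm, and the Neumann series gives a solution of polynomial growth. Elliptic regularity for $\Psi[G\varphi]$ gives the bounds on its derivatives.
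\end{proof}

\begin{lemma}\label{resolvent}
Let $A,c\in\RR$ with $|A|\ge2$, and let $R_1\ge1$. If $v\in H^2$ is supported in $B_{R_1}$ and $iA(\Omega-c)v-\Delta v=F$, then $\|v\|_1\le CR_1^6|A|^{-4/7}\|F\|_2$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
Normalize $\|F\|_2=1$, and set $x=\|v\|_2$, $\eta=|A|^{-2/5}$ and $E=\{\xi\in B_{R_1}:|\Omega-c|<\eta\}$. Since $\Omega=\frac14\int_0^1e^{-ar^2/4}da$, we have $-d\Omega/d(r^2)\gtrsim R_1^{-4}$ on $B_{R_1}$. Hence
\[
|E|\les R_1^4\eta,\qquad\int_{B_{R_1}\setminus E}\frac{d\xi}{|\Omega-c|}\les R_1^4\log\frac2\eta .
\]
Testing the equation against $\bar v$ gives $\|\nabla v\|_2^2\le x$. Next, test against $\bar v$ times the truncation of $(\Omega-c)/\eta$ to $[-1,1]$, and take imaginary parts. This gives
\[
\int_{E^c}|\Omega-c||v|^2\les\eta^{5/2}x+\eta^{3/2}x^{3/2}.
\]
Ladyzhenskaya's inequality gives $\int_E|v|^2\les|E|^{1/2}x^{3/2}$. Therefore $x^2\les R_1^2\eta^{1/2}x^{3/2}+\eta^{3/2}x$. It follows that $x\les R_1^4\eta$ and $\int_{E^c}|\Omega-c||v|^2\les R_1^6\eta^3$. The Cauchy-Schwarz inequality on $E$ and on $B_{R_1}\setminus E$ now gives $\|v\|_1\les R_1^6\eta^{3/2}\sqrt{\log(2/\eta)}$. Since $3/5>4/7$, the lemma follows.
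\end{proof}

\end{document}
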